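\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sfd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathrm b}
\newcommand{\h}{\mathsf h}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\Pt}{\mathscr P_2}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Opt}{OptGeo}

\begin{document}

\title[Splitting via the relative entropy of heat kernels]{The non-smooth splitting theorem via the relative entropy of heat kernels}
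\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 53C24, 58J35}
\keywords{Splitting theorem, Ricci curvature, heat flow, relative entropy}

\begin{abstract}
We give a short proof of Gigli's splitting theorem for infinitesimally Hilbertian $CD(0,N)$ spaces, including the factorization of the measure and the drop of the dimension by one. The squared distance between two points is recovered from the relative entropy of their heat kernels. When the Busemann function grows at unit rate from one point to another, the two heat kernels differ by an explicit exponential factor. Pythagoras' formula follows by taking logarithms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and statement of the result}

A line in a metric space is an isometric copy of $\R$. Cheeger and Gromoll \cite{CG71}, after earlier work of Cohn-Vossen and Toponogov, showed that a line in a complete manifold with ${\rm Ric}\ge0$ forces the manifold to be a product with $\R$. Cheeger and Colding \cite{CC96} extended this to limits of manifolds. For the $CD(0,N)$ spaces of Lott--Villani \cite{LV09} and Sturm \cite{St06} the statement is false, because every norm on $\R^n$ gives a $CD(0,n)$ space. Gigli \cite{G13} proved that it becomes true if the space is also infinitesimally Hilbertian, meaning that $W^{1,2}$ is a Hilbert space \cite{AGS14b,G15}.

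\begin{theorem}[Splitting, {\cite[Theorem 1.4]{G13}}]\label{thm:main}
Let $N\in[1,\infty)$, and let $(X,\sfd,\mm)$ be an infinitesimally Hilbertian $CD(0,N)$ space with a line in $\supp(\mm)$. Then there are a metric measure space $(X',\sfd',\mm')$ and a measure preserving isometry of $\supp(\mm)$ onto $X'\times\R$, where the product carries the measure $\mm'\times\Leb$ and the distance
\[
\big((x',r),(y',s)\big)\ \mapsto\ \sqrt{\sfd'(x',y')^2+|r-s|^2}.
\]
Moreover:
\begin{itemize}
\item for $N\ge2$ the factor $(X',\sfd',\mm')$ is infinitesimally Hilbertian and $CD(0,N-1)$;
\item for $N<2$ it is a single point.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a simpler proof. The proofs that we know of are all organized around the gradient flow of the Busemann function $\bb$.
\begin{itemize}
\item In \cite{G13}, and in the streamlined account \cite{G14}, $\bb$ is shown to be harmonic by Laplacian comparison and a strong maximum principle. Its flow is built almost everywhere and shown to preserve first the measure, then the Dirichlet energy, then the distance. The quotient is embedded in $X$ by differentiating along Wasserstein geodesics. Pythagoras' formula comes last, from a comparison of the Sobolev spaces of $X$ and $X'\times\R$.
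\item The general splitting principle of Gigli and Marconi \cite{GM23} starts from a function with prescribed Laplacian and Hessian. It uses second order calculus and regular Lagrangian flows.
\end{itemize}
Here none of these steps is needed. Pythagoras' formula is proved directly, at every point, before any flow or quotient has been introduced.

\subsection{Splitting without the gradient flow}

Write $p_t[x]$ for the heat kernel measure at time $t$ issuing from $x$, and $H$ for the relative entropy. In $\R^n$, where $p_t[x]$ is the Gaussian with mean $x$ and covariance $2t\,{\rm Id}$, two things are evident:
\begin{itemize}
\item[(1)] $4t\,H(p_t[x]\,|\,p_t[y])=|x-y|^2$;
\item[(2)] if $v$ is a unit vector and $\bb=\langle v,\cdot\rangle$, then $p_t[x+sv]$ is obtained from $p_t[x]$ by multiplying by $e^{s\bb/2t}$ and normalizing.
\end{itemize}
Under nonnegative Ricci curvature, (1) survives as an inequality $\le$, which is the log-Harnack inequality. The normalizing constant in (2) is bounded above by its Euclidean value, which is Gaussian concentration. These two bounds imply that (1) holds in the limit $t\downarrow0$. For the Busemann function of a line, they also imply that the relative entropy between the two measures in (2) is at most $0$. So (2) holds exactly, and inserting it in (1) gives Pythagoras' formula.

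\subsection{Structure of the paper and sources of the ideas}

Each section proves the claim in its title and begins with the facts it needs. We rely on the basic properties of $CD(0,N)$ spaces, of Sobolev functions, and of the heat flow on $RCD(0,\infty)$ spaces. The last section also uses the Rajala--Sturm theorem on optimal maps. All of these predate \cite{G13}, and no result proved in \cite{G13} or \cite{G14} is used.

Sections \ref{se:ent}--\ref{se:dist} prove the splitting of the distance. The two inequalities mentioned above are known. The log-Harnack inequality goes back to \cite{BGL01,W10} and was proved on $RCD$ spaces in \cite{AGS15}. Gaussian concentration of heat kernels is classical \cite{BGL14}. Appendix \ref{app} gives their usual short proofs, so that the reader can see that no rigidity is concealed in them. Proposition \ref{prop:var} is an entropic analogue of Varadhan's formula \cite{Va67}, and its lower bound is the argument of Bobkov and G\"otze \cite{BG99}.

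Sections \ref{se:meas}--\ref{se:dim} treat the measure and the factor $X'$. They are short because the metric product is already available. The idea of deriving invariance of the measure from convexity of the R\'enyi entropy along the translations is Gigli's, although here we need not differentiate the entropy. The dimension reduction in Section \ref{se:dim} is the one in \cite{G13}, which in turn follows \cite{CS12}.

To our knowledge the argument of Section \ref{se:dist} is new. Equality cases of other heat flow estimates have been related to splitting before. Ambrosio, Bru\`e and Semola \cite{ABS19} treat the gradient estimate and Li \cite{Li25} treats Wasserstein contraction; in the $RCD(0,N)$ setting both build on Gigli's work. Closest in spirit is the paper of Chow and Koirala \cite{CK26} on smooth Ricci flows. They study the Fisher metric of the heat kernel, which is the infinitesimal form of the quantity in (1). By a tensor maximum principle they show that the universal cover splits if this metric agrees with the Riemannian one in some direction. They also pair the upper bound on the relative entropy with a transport inequality, much as in Proposition \ref{prop:var}.

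\section{The relative entropy of heat kernels recovers the distance}\label{se:ent}

\subsection{Preliminary notions}

A metric measure space $(X,\sfd,\mm)$ is a complete separable metric space with a nonnegative Radon measure. Geodesics are minimizing and have constant speed. We denote by $W_2$ the quadratic transport distance on $\Pt(X)$ and by $\e_t$ the evaluation map $\gamma\mapsto\gamma_t$. The set $\Opt(\mu_0,\mu_1)$ consists of the probability measures $\ppi$ on geodesics $\gamma:[0,1]\to X$ for which $(\e_0,\e_1)_\sharp\ppi$ is an optimal coupling of $\mu_0$ and $\mu_1$.

For $n\ge1$ and a finite measure $\mu=\rho\mm+\mu^s$ with $\mu^s\perp\mm$, put
\[
S_n(\mu):=\int_{\{\rho>0\}}\rho^{1-1/n}\dd\mm .
\]
The space is $CD(0,N)$ if any two probability measures $\mu_0,\mu_1$ with bounded supports contained in $\supp(\mm)$ admit $\ppi\in\Opt(\mu_0,\mu_1)$ with
\begin{equation}\label{eq:cd}
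S_n\big((\e_t)_\sharp\ppi\big)\ge(1-t)S_n(\mu_0)+t\,S_n(\mu_1)\qquad\forall t\in[0,1],\ n\ge N.
\end{equation}
In this case $\supp(\mm)$ is a proper geodesic space which is itself $CD(0,N)$ and $CD(0,\infty)$. It also satisfies the Bishop--Gromov inequality: $r^{-N}\mm(B_r(x))$ is nonincreasing in $r$. See \cite{LV09,St06,V09}.

We write $\Lip(f)$ for the Lipschitz constant of $f$, and $\lip(f)(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$, with value $0$ at isolated points. The Sobolev space $W^{1,2}(X)$ is that of \cite{AGS14a}. Its squared norm is $\int f^2+|\nabla f|^2\dd\mm$, where $|\nabla f|$ is the minimal weak upper gradient. For Lipschitz $f$ we have $|\nabla f|\le\lip(f)$ a.e.

\emph{From now on $(X,\sfd,\mm)$ is an infinitesimally Hilbertian $CD(0,N)$ space and, without loss of generality, $X=\supp(\mm)$.}

In particular $X$ is an $RCD(0,\infty)$ space. Thus $\int|\nabla f|^2\dd\mm$ is a strongly local Dirichlet form, with a generator $\Delta$ and a heat semigroup $\h_t=e^{t\Delta}$. For $\mu=\rho\mm\in\Pt(X)$ let $\Ent(\mu):=\int\rho\log\rho\dd\mm\in(-\infty,+\infty]$, and let $\Ent(\mu):=+\infty$ if $\mu\not\ll\mm$. The following is contained in \cite{AGS14b}, \cite[Sections 6 and 7]{AGMR15} and \cite[Proposition 3.11 and Theorem 3.17]{AGS15}.

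\begin{theorem}[Heat flow]\label{thm:heat}
For $t>0$ and $x\in X$ there are measures $p_t[x]\in\Pt(X)$ of finite entropy such that $\h_tf(x)=\int f\dd p_t[x]$ represents the heat semigroup, and $W_2(p_t[x],\delta_x)\to0$ as $t\downarrow0$. Moreover:
\begin{itemize}
\item[(i)] \emph{(Evolution variational inequality)} For every $\nu\in\Pt(X)$,
\[
\tfrac12W_2^2(p_t[x],\nu)-\tfrac12W_2^2(\delta_x,\nu)\le t\big(\Ent(\nu)-\Ent(p_t[x])\big).
\]
\item[(ii)] For bounded Borel $f$ we have $\Lip(\h_tf)\le\min\{\Lip(f),\|f\|_\infty/\sqrt{2t}\}$.
\item[(iii)] \emph{(Bakry--\'Emery estimate)} For bounded Lipschitz $f\in W^{1,2}(X)$ we have $\lip(\h_tf)^2\le\h_t(|\nabla f|^2)$ at every point.
\end{itemize}
\end{theorem}

We use the formula $\h_tf(x)=\int f\dd p_t[x]$ whenever the integral makes sense. For Lipschitz $f$ it is finite and tends to $f(x)$ as $t\downarrow0$.

The relative entropy of two probability measures is $H(\mu|\nu):=\int\log\frac{{\rm d}\mu}{{\rm d}\nu}\dd\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. It is nonnegative and vanishes only for $\mu=\nu$. If $f\in L^1(\mu)$ and $e^f\in L^1(\nu)$, then
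\begin{equation}\label{eq:dv}
H(\mu|\nu)\ge\int f\dd\mu-\log\int e^f\dd\nu .
\end{equation}
By the Donsker--Varadhan formula, $H(\mu|\nu)$ is the supremum of the right-hand side over bounded continuous $f$ \cite[Lemma 6.2.13]{DZ98}. We set
\[
D_t(x,y):=4t\,H\big(p_t[x]\,\big|\,p_t[y]\big).
\]

\begin{proposition}[Log-Harnack inequality and Gaussian concentration]\label{prop:two}
For all $t>0$, $x,y\in X$ and Lipschitz $f:X\to\R$,
\begin{align}
D_t(x,y)&\le\sfd^2(x,y),\label{eq:lh}\\
\log\h_t(e^f)(x)&\le\h_tf(x)+t\Lip(f)^2.\label{eq:gc}
\end{align}
In particular $p_t[x]\ll p_t[y]$.
\end{proposition}

These follow from (ii) and (iii); see Appendix \ref{app}.

\subsection{Result}

\begin{proposition}\label{prop:var}
For all $x,y\in X$ we have $\lim_{t\downarrow0}D_t(x,y)=\sfd^2(x,y)$.
\end{proposition}

\begin{proof}
Let $\ell:=\sfd(x,y)$ and $g:=\sfd(\cdot,y)$. Apply \eqref{eq:dv} and then \eqref{eq:gc} with $f=\frac{\ell}{2t}g$. Together with \eqref{eq:lh} this gives
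\[
\ell^2\ge D_t(x,y)\ge2\ell\big(\h_tg(x)-\h_tg(y)\big)-\ell^2 .
\]
As $t\downarrow0$ the right-hand side tends to $2\ell(\ell-0)-\ell^2=\ell^2$.
\end{proof}

\section{The heat flow fixes the Busemann function}\label{se:bus}

\subsection{Preliminary notions}

From now on $\bar\gamma:\R\to X$ is a line and $o:=\bar\gamma_0$. Its Busemann functions are the nondecreasing limits
\[
\bb^\pm(x):=\lim_{R\to+\infty}\big(R-\sfd(x,\bar\gamma_{\pm R})\big).
\]
They are $1$-Lipschitz and vanish at $o$, and $\bb^++\bb^-\le0$ by the triangle inequality.

Since $B_1(o)\subset B_{1+\sfd(x,o)}(x)$, the Bishop--Gromov inequality gives
\begin{equation}\label{eq:vol}
\mm(B_r(x))\ge\mm(B_1(o))\Big(\frac r{1+\sfd(x,o)}\Big)^N\qquad\forall x\in X,\ r\in(0,1].
\end{equation}

\subsection{Result}

\begin{theorem}\label{thm:bus}
We have $\bb^+=-\bb^-$. The function $\bb:=\bb^+$ satisfies $\h_t\bb(x)=\bb(x)$ for all $t>0$ and $x\in X$.
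\end{theorem}

\begin{proof}
Fix $t$ and $x$. For $R\ge1$ let $\nu_R$ be the normalized restriction of $\mm$ to $B_{1/R}(\bar\gamma_R)$. By \eqref{eq:vol},
\[
\Ent(\nu_R)=-\log\mm\big(B_{1/R}(\bar\gamma_R)\big)\le N\log(R+R^2)-\log\mm(B_1(o)).
\]
Put $a_R:=W_2(p_t[x],\nu_R)$ and $c_R:=W_2(\delta_x,\nu_R)$. Theorem \ref{thm:heat}(i) gives
\[
c_R(a_R-c_R)\le\tfrac12(a_R^2-c_R^2)\le t\big(\Ent(\nu_R)-\Ent(p_t[x])\big).
\]
Since $c_R/R\to1$, it follows that $\limsup_{R\to\infty}(a_R-c_R)\le0$. On the other hand $W_2(\nu_R,\delta_{\bar\gamma_R})\le1/R$, so the triangle and Jensen inequalities give
\[
a_R-c_R\ge\int\big(\sfd(z,\bar\gamma_R)-\sfd(x,\bar\gamma_R)\big)\dd p_t[x](z)-\frac2R .
\]
The integrand is dominated by $\sfd(z,x)$ and tends to $\bb^+(x)-\bb^+(z)$. Hence $\h_t\bb^+(x)\ge\bb^+(x)$. In the same way $\h_t\bb^-(x)\ge\bb^-(x)$.

The function $u:=\bb^++\bb^-\le0$ therefore satisfies $\h_tu(o)\ge u(o)=0$, so it vanishes $p_t[o]$-a.e. As $p_t[x]\ll p_t[o]$, we get $\h_tu(x)=0$ for all $t$ and $x$. Letting $t\downarrow0$ gives $u\equiv0$. The two inequalities above now read $\h_t\bb\ge\bb$ and $\h_t\bb\le\bb$.
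\end{proof}

\begin{corollary}\label{cor:ray}
For every $x\in X$ and $s\in\R$ there is $y\in X$ with $\sfd(x,y)=|s|$ and $\bb(y)=\bb(x)+s$.
\end{corollary}

\begin{proof}
Let $s\ge0$. For large $R$, let $y_R$ be the point at distance $s$ from $x$ on a geodesic from $x$ to $\bar\gamma_R$. Then
\[
\bb(y_R)\ge R-\sfd(y_R,\bar\gamma_R)=R-\sfd(x,\bar\gamma_R)+s .
\]
Since $X$ is proper, the points $y_R$ have a limit point $y$ as $R\to\infty$. It satisfies $\sfd(x,y)=s$ and $\bb(y)\ge\bb(x)+s$, and equality holds because $\bb$ is $1$-Lipschitz. For $s<0$ use $\bb^-=-\bb$.
\end{proof}

\section{The distance splits}\label{se:dist}

\subsection{Preliminary notions}

Let $\mu,\nu$ be probability measures with $H(\mu|\nu)<\infty$, and let $f\in L^1(\mu)$ with $e^f\in L^1(\nu)$. Directly from the definition of $H$, the probability measure $\sigma$ proportional to $e^f\nu$ satisfies
\begin{equation}\label{eq:tilt}
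H(\mu|\sigma)=H(\mu|\nu)-\int f\dd\mu+\log\int e^f\dd\nu .
\end{equation}

\subsection{Result}

Consider the symmetric nonnegative function
\[
Q(x,y):=\sfd^2(x,y)-\big(\bb(x)-\bb(y)\big)^2 .
\]

\begin{proposition}[Pythagoras' formula]\label{prop:key}
If $Q(x,y)=0$, then $Q(z,x)=Q(z,y)$ for every $z\in X$.
\end{proposition}

\begin{proof}
Let $s:=\bb(y)-\bb(x)$, so that $\sfd^2(x,y)=s^2$. Fix $t>0$ and put $f:=\frac s{2t}(\bb-\bb(x))$. Theorem \ref{thm:bus} gives $\h_tf=f$, and $f(x)=0$. So by \eqref{eq:gc},
\[
c:=4t\log\h_t(e^f)(x)\le s^2 .
\]
Let $\sigma$ be the probability measure proportional to $e^fp_t[x]$. By \eqref{eq:tilt} and $\h_tf=f$, for every $z\in X$ we have
\begin{equation}\label{eq:key}
4t\,H\big(p_t[z]\,\big|\,\sigma\big)=D_t(z,x)-2s\big(\bb(z)-\bb(x)\big)+c .
\end{equation}
Choose $z=y$ and use \eqref{eq:lh}:
\[
0\le4t\,H\big(p_t[y]\,\big|\,\sigma\big)\le s^2-2s^2+c\le0 .
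\]
Hence $\sigma=p_t[y]$ and $c=s^2$. Now \eqref{eq:key} reads
\[
D_t(z,y)=D_t(z,x)-2s\big(\bb(z)-\bb(x)\big)+s^2 .
\]
Letting $t\downarrow0$, Proposition \ref{prop:var} gives
\[
\sfd^2(z,y)-\sfd^2(z,x)=-2s\big(\bb(z)-\bb(x)\big)+s^2=\big(\bb(z)-\bb(y)\big)^2-\big(\bb(z)-\bb(x)\big)^2 .\qedhere
\]
\end{proof}

Let $X':=\bb^{-1}(0)$ and let $\sfd'$ be the restriction of $\sfd$ to $X'$. By Corollary \ref{cor:ray}, for each $x\in X$ we can choose $\pi(x)\in X'$ with $Q(x,\pi(x))=0$.

\begin{theorem}\label{thm:dist}
The map $x\mapsto(\pi(x),\bb(x))$ is an isometry of $X$ onto $X'\times\R$.
\end{theorem}

\begin{proof}
Two applications of Proposition \ref{prop:key} give $Q(x,z)=Q(\pi(x),\pi(z))$, that is,
\[
\sfd^2(x,z)=\sfd'(\pi(x),\pi(z))^2+\big(\bb(x)-\bb(z)\big)^2\qquad\forall x,z\in X .
\]
Given $(x',r)\in X'\times\R$, Corollary \ref{cor:ray} provides $y$ with $\bb(y)=r$ and $Q(x',y)=0$. Then $\sfd^2(x',\pi(y))=Q(x',\pi(y))=Q(x',y)=0$, so $y$ is mapped to $(x',r)$.
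\end{proof}

\section{The measure splits}\label{se:meas}

\subsection{Preliminary notions}

We identify $X$ with $X'\times\R$, so that $\bb$ is the second coordinate, and we write $T_s(x',r):=(x',r+s)$. A curve in the product is a geodesic if and only if both its components are. It follows that $X'$ is geodesic, and that $t\mapsto T_{ts}(x)$ is the only geodesic from $x$ to $T_s(x)$. Being closed in $X$, the space $X'$ is also proper.

\subsection{Result}

\begin{theorem}\label{thm:meas}
We have $\mm=\mm'\times\Leb$, where $\mm'(E):=\mm(E\times[0,1])$. The measure $\mm'$ has full support and is finite on bounded sets.
\end{theorem}

\begin{proof}
Let $A\subset X$ be a bounded Borel set with $\mm(A)>0$. Let $\mu$ be the normalized restriction of $\mm$ to $A$, and put $\mu_s:=(T_s)_\sharp\mu$. Under any coupling of $\mu_r$ and $\mu_{r+s}$, the mean of $\bb(y)-\bb(x)$ is $s$. So the mean of $\sfd^2(x,y)$ is at least $s^2$, with equality if and only if $y=T_s(x)$ almost surely. Thus $\Opt(\mu_r,\mu_{r+s})$ has exactly one element, and its marginal at time $t$ is $\mu_{r+ts}$.

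By \eqref{eq:cd}, the nonnegative function $s\mapsto S_N(\mu_s)$ is concave on all of $\R$. Hence it is constant. Since $\mu_s$ is concentrated on $T_s(A)$, H\"older's inequality gives
\[
\mm(A)^{1/N}=S_N(\mu_0)=S_N(\mu_s)\le\mm(T_s(A))^{1/N}.
\]
Thus $\mm(A)\le\mm(T_s(A))$ for all bounded Borel sets $A$ and all $s$. Applying this to $T_s(A)$ and $-s$ gives equality.

So for each bounded Borel set $E\subset X'$, the map $I\mapsto\mm(E\times I)$ is a translation invariant Radon measure on $\R$. It therefore equals $\mm'(E)\Leb$. This proves $\mm=\mm'\times\Leb$, and the last two assertions follow from the same properties of $\mm$.
\end{proof}

\section{The factor is infinitesimally Hilbertian}\label{se:hil}

\subsection{Preliminary notions}

Let $Y$ be a proper metric measure space and let $f\in L^2(Y)$. Define
\[
\mathcal E_Y(f):=\inf\Big\{\liminf_{k\to\infty}\int\lip(f_k)^2\Big\},
\]
the infimum being over sequences of compactly supported Lipschitz functions $f_k\to f$ in $L^2(Y)$. The functional $\mathcal E_Y$ is $L^2$-lower semicontinuous. It is finite exactly on $W^{1,2}(Y)$, where it equals $\int|\nabla f|^2$ \cite{AGS13,AGS14a}. So $Y$ is infinitesimally Hilbertian if and only if $\mathcal E_Y$ obeys the parallelogram rule on $W^{1,2}(Y)$.

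\subsection{Result}

\begin{theorem}\label{thm:hil}
The space $(X',\sfd',\mm')$ is infinitesimally Hilbertian.
\end{theorem}

\begin{proof}
Let $g\in W^{1,2}(X')$, let $\chi\in C^1_c(\R)$ with $\|\chi\|_{L^2}=1$, and write $(g\otimes\chi)(x',r):=g(x')\chi(r)$. We claim that
\begin{equation}\label{eq:energy}
\mathcal E_{X'}(g)^{1/2}\le\mathcal E_X(g\otimes\chi)^{1/2}\le\mathcal E_{X'}(g)^{1/2}+\|g\|_{L^2}\|\chi'\|_{L^2}.
\end{equation}
For compactly supported Lipschitz functions $g_k\to g$ in $L^2(X')$ we have
\[
\lip(g_k\otimes\chi)\le\lip(g_k)\otimes|\chi|+|g_k|\otimes|\chi'| .
\]
Taking $L^2$ norms and letting $k\to\infty$ gives the second inequality.

For the first, let $f_k\to g\otimes\chi$ in $L^2(X)$ be Lipschitz with compact support, and put $g_k(x'):=\int f_k(x',r)\chi(r)\dd r$. These functions are Lipschitz with compact support, and $g_k\to g$ in $L^2(X')$. The difference quotients of $f_k$ are bounded, so the reverse Fatou lemma and the Cauchy--Schwarz inequality give
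\[
\lip(g_k)(x')^2\le\Big(\int\lip(f_k)(x',r)|\chi(r)|\dd r\Big)^2\le\int\lip(f_k)(x',r)^2\dd r .
\]
Integrating in $x'$ and letting $k\to\infty$ completes the proof of \eqref{eq:energy}.

Now apply \eqref{eq:energy} to $\chi_j(r):=j^{-1/2}\chi(r/j)$, for which $\|\chi_j'\|_{L^2}\to0$. We get $\mathcal E_{X'}(g)=\lim_j\mathcal E_X(g\otimes\chi_j)$. Since $g\mapsto g\otimes\chi_j$ is linear, the parallelogram rule passes from $\mathcal E_X$ to $\mathcal E_{X'}$.
\end{proof}

\section{The factor loses one dimension}\label{se:dim}

\subsection{Preliminary notions}

\begin{theorem}[Rajala--Sturm \cite{RS14}]\label{thm:rs}
Let $\mu_0,\mu_1$ be absolutely continuous probability measures with finite second moment on an $RCD(0,\infty)$ space. Then $\Opt(\mu_0,\mu_1)$ has a single element $\ppi$, and $\gamma$ is $\ppi$-a.e.\ a Borel function of $\gamma_0$.
\end{theorem}

As is well known (compare \cite[Theorem 30.32]{V09}), this makes the $CD(0,N)$ inequality pointwise.

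\begin{lemma}\label{le:point}
Let $\mu_0,\mu_1\in\Pt(X)$ be absolutely continuous and let $\ppi\in\Opt(\mu_0,\mu_1)$. For each $t\in[0,1]$ the measure $\mu_t:=(\e_t)_\sharp\ppi$ has a density $\rho_t$, and
\[
\rho_t(\gamma_t)^{-1/N}\ge(1-t)\rho_0(\gamma_0)^{-1/N}+t\rho_1(\gamma_1)^{-1/N}\qquad\text{for $\ppi$-a.e.\ }\gamma .
\]
\end{lemma}

\begin{proof}
Let $G$ be a bounded Borel set of geodesics with $\ppi(G)>0$, and put $\mu_s^G:=(\e_s)_\sharp(\ppi|_G)$. After normalization, $\ppi|_G$ is the unique optimal plan between its endpoints, so it satisfies \eqref{eq:cd}. By homogeneity of $S_N$,
\begin{equation}\label{eq:G}
S_N(\mu_t^G)\ge(1-t)S_N(\mu_0^G)+t\,S_N(\mu_1^G)>0 .
\end{equation}
Thus no $\mu_t^G$ is singular, which forces $\mu_t\ll\mm$.

For $s\in\{0,t,1\}$, apply Theorem \ref{thm:rs} to the parts of $\ppi$ running from time $s$ to time $0$ and from time $s$ to time $1$. This shows that $\gamma$ is $\ppi$-a.e.\ a Borel function of $\gamma_s$. Hence $\mu_s^G$ is the restriction of $\mu_s$ to a Borel set, and
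\[
S_N(\mu_s^G)=\int_G\rho_s(\gamma_s)^{-1/N}\dd\ppi(\gamma)<\infty .
\]
Insert this in \eqref{eq:G} and use that $G$ is arbitrary.
\end{proof}

We also recall that for $n>1$ the functional $S_n$ is weakly upper semicontinuous on the probability measures supported in a fixed compact set \cite[Theorem B.33]{LV09}.

\subsection{Result}

\begin{theorem}\label{thm:dim}
If $N\ge2$, then $(X',\sfd',\mm')$ is a $CD(0,N-1)$ space. If $N<2$, then $X'$ is a point.
\end{theorem}

\begin{proof}
\emph{Absolutely continuous measures.} Let $N\ge2$. Take $\mu_0,\mu_1\in\Pt(X')$ absolutely continuous and $\ppi\in\Opt(\mu_0,\mu_1)$, and put $\mu_t:=(\e_t)_\sharp\ppi$. Given $\alpha,\beta>0$, set $\ell_t:=(1-t)\alpha+t\beta$. Consider the law of the geodesic $t\mapsto(\gamma_t,u\ell_t)$ of $X$, where $(\gamma,u)$ is distributed according to $\ppi\times\Leb|_{[0,1]}$. This plan is optimal, because the cost is the sum of the costs in the two factors and both projections are optimal. Its marginal at time $t$ is $\mu_t\times\ell_t^{-1}\Leb|_{[0,\ell_t]}$.

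Fix $t$. By Lemma \ref{le:point}, $\mu_t$ has a density $\rho_t$ with respect to $\mm'$, and for $\ppi$-a.e.\ $\gamma$
\[
\Big(\frac{\ell_t}{\rho_t(\gamma_t)}\Big)^{1/N}\ge(1-t)\Big(\frac\alpha{\rho_0(\gamma_0)}\Big)^{1/N}+t\Big(\frac\beta{\rho_1(\gamma_1)}\Big)^{1/N}.
\]
Outside one $\ppi$-null set this holds for all rational $\alpha,\beta>0$, hence for all $\alpha,\beta>0$. Choose $\alpha=\rho_0(\gamma_0)^{-1/(N-1)}$ and $\beta=\rho_1(\gamma_1)^{-1/(N-1)}$. The right-hand side becomes $\ell_t$, so $\rho_t(\gamma_t)^{-1/(N-1)}\ge\ell_t$. For $n\ge N-1$, concavity of $z\mapsto z^{(N-1)/n}$ then gives
\[
\rho_t(\gamma_t)^{-1/n}\ge(1-t)\rho_0(\gamma_0)^{-1/n}+t\rho_1(\gamma_1)^{-1/n}.
\]
Integration against $\ppi$ yields the inequality in \eqref{eq:cd} on $X'$, for all $n\ge N-1$.

\emph{General measures.} Let $\mu_i=\rho_i\mm'+\mu_i^s$, $i=0,1$, have bounded support, with $\mu_i^s\perp\mm'$. Put
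\[
\mu_i^k:=\rho_i\mm'+\int\frac{\mm'|_{B_{1/k}(x')}}{\mm'(B_{1/k}(x'))}\dd\mu_i^s(x').
\]
These measures are absolutely continuous, have uniformly bounded supports, converge weakly to $\mu_i$, and satisfy $S_n(\mu_i^k)\ge S_n(\mu_i)$. Choose $\ppi^k\in\Opt(\mu_0^k,\mu_1^k)$. These plans live on a fixed compact set of geodesics, so a subsequence converges to some $\ppi\in\Opt(\mu_0,\mu_1)$. By the first step and upper semicontinuity, $\ppi$ satisfies the inequality in \eqref{eq:cd} for all $n\ge N-1$ with $n>1$. The value $n=1$, needed only when $N=2$, follows by dominated convergence as $n\downarrow1$.

\emph{The case $N<2$.} Suppose that $X'$ has two points. Then it contains a segment, and $X$ contains a Euclidean square of some side $L>0$. For every large $k$ we find $k^2$ disjoint balls of radius $L/(2k)$ centered in this square. They lie in a fixed bounded set, and by \eqref{eq:vol} each has measure at least $ck^{-N}$, with $c>0$ independent of $k$. So $k^{2-N}$ is bounded, which forces $N\ge2$.
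\end{proof}

Theorems \ref{thm:dist}, \ref{thm:meas}, \ref{thm:hil} and \ref{thm:dim} together prove Theorem \ref{thm:main}.

\begin{remark}
The first step above does not require bounded supports. So $X'$ is also $CD(0,N-1)$ in the formulation of \cite{St06}, which tests \eqref{eq:cd} on absolutely continuous measures in $\Pt$.
\end{remark}

\appendix

\section{The log-Harnack inequality and Gaussian concentration}\label{app}

We prove Proposition \ref{prop:two} by the standard semigroup interpolation; see \cite{BGL14} and \cite[Section 4]{AGS15}.

Fix $t>0$, a compactly supported Lipschitz function $g$, and $\Phi\in C^\infty(\R)$ with $\Phi(0)=0$. For $s\in[0,t]$ put
\[
g_s:=\h_{t-s}g,\qquad F_s:=\h_s\big(\Phi(g_s)\big),\qquad A_s:=\h_s\big(\Phi''(g_s)|\nabla g_s|^2\big).
\]
By Theorem \ref{thm:heat}(ii) the $g_s$ and the $F_s$ are uniformly Lipschitz. Also, the $A_s$ are uniformly bounded, and uniformly Lipschitz for $s$ away from $0$. Since $s\mapsto g_s$ is continuous in $W^{1,2}$, the map $s\mapsto A_s$ is continuous in $L^2$. Hence $A$ is jointly continuous on $(0,t]\times X$.

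For $\varphi\in L^2\cap L^\infty$ and $s\in(0,t)$, integration by parts and the chain rule give
\[
\frac{\rm d}{{\rm d}s}\int\varphi F_s\dd\mm=\int\Big(\Delta\h_s\varphi\,\Phi(g_s)-\h_s\varphi\,\Phi'(g_s)\Delta g_s\Big)\dd\mm=\int\varphi A_s\dd\mm .
\]
Therefore
\begin{equation}\label{eq:interp}
F_s(x)-F_r(x)=\int_r^sA_\tau(x)\dd\tau,\qquad0\le r\le s\le t,
\end{equation}
for almost every $x$, and then for every $x$ by continuity.

\begin{proof}[Proof of \eqref{eq:gc}]
Let $L:=\Lip(f)$, which we may assume positive. Suppose first that $f$ has compact support, and take $g=f$ and $\Phi(z)=e^z-1$. Since $|\nabla g_s|\le L$, we have $A_s\le L^2(1+F_s)$. By \eqref{eq:interp} and Gr\"onwall's lemma,
\[
\h_t(e^f)=1+F_t\le e^{tL^2}(1+F_0)=e^{tL^2+\h_tf}.
\]
For general $f$, fix $x$ and apply this to $f_k:=\max\{-\psi_k,\min\{f,\psi_k\}\}$, where $\psi_k:=L(k-\sfd(\cdot,x))^+$. These functions are $L$-Lipschitz with compact support, satisfy $|f_k|\le|f|$, and converge pointwise to $f$. Pass to the limit by Fatou's lemma on the left and by dominated convergence on the right.
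\end{proof}

\begin{proof}[Proof of \eqref{eq:lh}]
Let $f$ be Lipschitz with compact support. Take $g=e^f-1$, and let $\Phi(z)=\log(1+z)$ near $[\inf g,\sup g]$. Then $F_0=\log\h_t(e^f)$ and $F_t=\h_tf$. By Theorem \ref{thm:heat}(iii),
\[
A_s=-\h_s\big(|\nabla\Phi(g_s)|^2\big)\le-\lip(F_s)^2\qquad\text{everywhere, for }s\in(0,t).
\]
Let $\eta:[0,t]\to X$ be a geodesic from $y$ to $x$, with speed $v=\sfd(x,y)/t$. The function $s\mapsto F_s(\eta_s)$ is Lipschitz. By \eqref{eq:interp} and the continuity of $A$, its derivative is almost everywhere at most
\[
A_s(\eta_s)+v\lip(F_s)(\eta_s)\le-\lip(F_s)(\eta_s)^2+v\lip(F_s)(\eta_s)\le\frac{v^2}4 .
\]
Integrating over $[0,t]$ gives
\[
\h_tf(x)-\log\h_t(e^f)(y)\le\frac{\sfd^2(x,y)}{4t}.
\]
By bounded pointwise approximation this extends to all bounded continuous $f$. Taking the supremum over $f$ gives \eqref{eq:lh}.
\end{proof}

\begin{thebibliography}{99}

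\bibitem{ABS19} L. Ambrosio, E. Bru\`e, D. Semola, \emph{Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. 29 (2019), 949--1001.

\bibitem{AGMR15} L. Ambrosio, N. Gigli, A. Mondino, T. Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015), 4661--4701.

\bibitem{AGS13} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013), 969--996.

\bibitem{AGS14a} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014), 289--391.

\bibitem{AGS14b} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

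\bibitem{AGS15} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015), 339--404.

\bibitem{BGL14} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BGL01} S. Bobkov, I. Gentil, M. Ledoux, \emph{Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl. 80 (2001), 669--696.

\bibitem{BG99} S. Bobkov, F. G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. 163 (1999), 1--28.

\bibitem{CS12} F. Cavalletti, K.-T. Sturm, \emph{Local curvature-dimension condition implies measure-contraction property}, J. Funct. Anal. 262 (2012), 5110--5127.

\bibitem{CC96} J. Cheeger, T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

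\bibitem{CG71} J. Cheeger, D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem{CK26} B. Chow, R. Koirala, \emph{The Fisher metric of the Ricci flow heat kernel}, arXiv:2608.14478.

\bibitem{DZ98} A. Dembo, O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{G13} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555 (2013); Mem. Amer. Math. Soc. 317 (2026), no. 1609.

\bibitem{G14} N. Gigli, \emph{An overview of the proof of the splitting theorem in spaces with non-negative Ricci curvature}, Anal. Geom. Metr. Spaces 2 (2014), 169--213.

\bibitem{G15} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

\bibitem{GM23} N. Gigli, F. Marconi, \emph{A general splitting principle on RCD spaces and applications to spaces with positive spectrum}, arXiv:2312.06252.

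\bibitem{Li25} Z. Li, \emph{On the rigidity of Wasserstein contraction along heat flows}, arXiv:2505.02280.

\bibitem{LV09} J. Lott, C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009), 903--991.

\bibitem{RS14} T. Rajala, K.-T. Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations 50 (2014), 831--846.

\bibitem{St06} K.-T. Sturm, \emph{On the geometry of metric measure spaces I, II}, Acta Math. 196 (2006), 65--131 and 133--177.

\bibitem{Va67} S. R. S. Varadhan, \emph{On the behavior of the fundamental solution of the heat equation with variable coefficients}, Comm. Pure Appl. Math. 20 (1967), 431--455.

\bibitem{V09} C. Villani, \emph{Optimal transport. Old and new}, Springer, 2009.

\bibitem{W10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. 94 (2010), 304--321.

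\end{thebibliography}

\end{document}
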